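\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\def\R{\mathbb{R}}
\def\S{\mathbb{S}}
\def\L{\mathcal{L}}

\begin{document}

\title{The Simons gap in Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the gap theorem of Simons from cones to minimal hypersurfaces of $\R^{n+1}$ that need not be conical. First, we classify the complete embedded minimal hypersurfaces with Euclidean volume growth that satisfy $|A|^2|x|^2\le n-1$. They are flat when $n\le 6$, while for $n\ge 7$ there is an explicit nonempty list of nonflat examples. Next, we find a Simons-type inequality which shows that, in high dimensions, $n-1$ is the exact threshold for flatness with no assumption on volume, properness or embeddedness. We deduce a removable singularity theorem for constant mean curvature hypersurfaces, sharp in those dimensions, and a gap theorem for free boundary minimal hypersurfaces.
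\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma^n$, $n\ge 3$, be a connected immersed hypersurface, with local unit normal $N$ and shape operator $A=-\nabla N$. A gap theorem asserts that $A$ vanishes as soon as it lies below some threshold. In its complete form, it also identifies the hypersurfaces at the threshold.

The model is the theorem of Simons \cite{Simons}, completed by Lawson \cite{L} and by Chern, do Carmo and Kobayashi \cite{CdCK}. A closed connected minimal hypersurface immersed in $\S^n$ with $|A|^2\le n-1$ is either totally geodesic, or it has $|A|^2\equiv n-1$ and covers the link of a cone congruent to
\[
C_{p,q}=\{(x_1,x_2)\in\R^{p+1}\times\R^{q+1}:\ q|x_1|^2=p|x_2|^2\},\qquad p+q=n-1,
\]
with $p,q\ge1$. Alencar and do Carmo \cite{AdC} obtained a version for constant mean curvature (CMC). In Euclidean terms, the theorem describes the regular minimal \emph{cones} in $\R^{n+1}$ that satisfy
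\begin{equation}\label{gap}
|A|^2|x|^2\le n-1 .
\end{equation}

For hypersurfaces that are not cones, sharp results were found in dimension two. Meeks, P\'erez and Ros \cite{MPR} characterized the plane and the catenoid by $|A|^2|x|^2\le 2$. Ambrozio and Nunes \cite{AN} treated free boundary minimal surfaces in the ball, and Barbosa, Cavalcante and Pereira \cite{BCP} treated CMC surfaces. In higher dimensions, gap theorems under curvature decay go back to Kasue and Sugahara \cite{KS}. It is shown in \cite{BCP}, by means of Hardy's inequality and stability, that a complete minimal hypersurface is flat in each of the following cases:
\begin{itemize}
\item $n=3$ and $|A|^2|x|^2\le 1/4$;
\item $n\le 6$, the volume growth is Euclidean, and $|A|^2|x|^2\le (n-2)^2/4$;
\item the total curvature is finite and $|A|^2|x|^2\le n(n-2)/4$.
\end{itemize}
The stable Bernstein theorem, whose last case was settled by Hong, Li and Wang \cite{HLW}, now removes the growth assumption from the second statement. For $n\ge7$ stability does not imply flatness. The authors of \cite{BCP} ask for the best constants, and for extensions to CMC hypersurfaces in other ambient spaces.

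In this paper we show that the threshold of Simons governs the non-conical problem as well. We say that $\Sigma$ has \emph{Euclidean volume growth} if $|\Sigma\cap B_R|\le CR^n$ for all $R$. We write $\Sigma_{p,q}$ for the complete $O(p+1)\times O(q+1)$-invariant minimal hypersurface that contains $\S^p\times\{0\}$. It is embedded, diffeomorphic to $\S^p\times\R^{q+1}$ and asymptotic to $C_{p,q}$; see \cite{ABPRS,Mazet}. When the cone is area minimizing, it is a leaf of the foliation of Hardt and Simon \cite{HS}.

\begin{theorem}\label{class}
Let $\Sigma\subset\R^{n+1}$ be a complete embedded minimal hypersurface with Euclidean volume growth that satisfies \eqref{gap}. Then
\begin{enumerate}
\item[i)] either $\Sigma$ is a hyperplane;
\item[ii)] or $n\ge 7$ and, up to a dilation and an orthogonal transformation, $\Sigma=\Sigma_{p,q}$ with $1\le p\le q$, $p+q=n-1$ and $(p,q)\ne(3,3)$.
\end{enumerate}
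Conversely, each hypersurface in ii) satisfies \eqref{gap}, and $|A|^2|x|^2\to n-1$ at infinity.
\end{theorem}

The list is nonempty for every $n\ge7$, so the constant $n-1$ is optimal in these dimensions. Notice that the smoothing of the Simons cone $C_{3,3}$ is excluded.

Theorem \ref{class} relies on tangent cones at infinity. Without a volume bound, limits of rescalings have no reason to be cones, and the theorem of Simons cannot be applied to them. Our second result deals with this situation. We call $\Sigma$ \emph{complete away from the origin} if $|x|\to0$ along every divergent path of finite length. This class contains all complete hypersurfaces and all cones over complete hypersurfaces of $\S^n$. Set
\[
c_n=\begin{cases} n-1, & n>900,\\ n-3+\dfrac2n, & 3\le n\le 900.\end{cases}
\]

\begin{theorem}\label{main}
Let $\Sigma$ be a minimal hypersurface immersed in $\R^{n+1}$ and complete away from the origin. If
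\[
\sup_\Sigma |A|^2|x|^2<c_n,
\]
then $\Sigma$ is flat. If $\Sigma$ is complete and has Euclidean volume growth, then $c_n$ may be replaced by $n-1$ in every dimension.
\end{theorem}

Thus for $n>900$ the infimum of $\sup_\Sigma|A|^2|x|^2$ over all complete nonflat minimal hypersurfaces equals $n-1$, and it is attained. The number $900$ comes from rough estimates. In lower dimensions we have not reached $n-1$ without the growth assumption, but the cones $C_{p,q}$ show that $c_n$ is within $2$ of the optimal constant. For complete hypersurfaces with $n=6$, the constant $4$ given by \cite{BCP,HLW} is better than $c_6$.

Since Theorem \ref{main} needs no area bound, it applies to blow-ups at an arbitrary isolated singularity. This gives a counterpart of the local removable singularity theorem of \cite{MPR}.

\begin{theorem}\label{remov}
Let $B$ be a small geodesic ball centered at $o$ in a Riemannian $(n+1)$-manifold, and let $r$ be the distance to $o$. Let $\Sigma$ be a CMC hypersurface immersed in $B\setminus\{o\}$, such that every divergent path of finite length tends to $o$ or to $\partial B$. Assume that
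\[
\limsup_{r\to0} r^2|A|^2<c_n .
\]
Then, for small $\varepsilon$, each component of $\Sigma\cap\{r<\varepsilon\}$ that accumulates at $o$ is a punctured ball which extends smoothly across $o$.
\end{theorem}

For $n>900$ this is sharp, again because of $C_{p,q}$. Our inequality is also compatible with the free boundary condition.

\begin{theorem}\label{free}
Let $\Sigma$ be a compact free boundary minimal hypersurface immersed in the unit ball $\mathbb B^{n+1}$. If $|A|^2|x|^2<c_n$ on $\Sigma$, then $\Sigma$ is an equatorial ball.
\end{theorem}

Let us point out the main difficulty. On a cone the radial direction lies in the kernel of $A$, and this yields Simons' inequality $|x|^2|\nabla A|^2\ge3|A|^2$. In general there is an error of size $|Ax^\top|^2$, which is the reason why the elementary maximum principle argument stops at $n-3+2/n$. We absorb this error by subtracting a multiple of $|Ax^\top|^2$ from $|A|^2|x|^2$. A new error appears, quadratic in the support function, and we absorb it by a second correction. Each correction produces the error that the other one controls, and Lemma \ref{key} shows that the two coefficients can be chosen compatibly.

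For Theorem \ref{class} we use the uniqueness theorem of Mazet \cite{Mazet}, which extends work of Simon and Solomon \cite{SS}, together with a study of the hypersurfaces $\Sigma_{p,q}$ in Section \ref{examples}. Finally, in Section \ref{ftc} we show that the best constant under finite total curvature is $n(n-1)$.

\section{Preliminaries}\label{pre}

Let $\Sigma$ be minimal in $\R^{n+1}$. We use the notation
\[
m=n-1,\quad r=|x|,\quad X=x^\top,\quad u=\langle x,N\rangle,\quad S=|A|^2,\quad Y=AX .
\]
We recall the identities
\begin{equation}\label{basic}
\nabla X=I+uA,\quad \nabla u=-Y,\quad \Delta u=-Su,\quad \tfrac12\Delta S=|\nabla A|^2-S^2,
\end{equation}
as well as $\Delta r^2=2n$ and $\mathrm{Ric}=-A^2$. The functions
\[
\psi=r^2S,\qquad |Y|^2,\qquad w=u/r
\]
and the operator
\[
\L\phi=\operatorname{div}(r^2\nabla\phi)=r^2\Delta\phi+2\langle X,\nabla\phi\rangle
\]
are invariant under dilations. So we may compute at a point where $r=1$. At such a point $|X|^2+u^2=1$, and
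\begin{equation}\label{lappsi}
\tfrac12\Delta\psi=nS+2\langle X,\nabla S\rangle+|\nabla A|^2-S^2 .
\end{equation}

We begin with the elementary estimate.

\begin{lemma}\label{easy}
At a point where $\psi>0$, $\nabla\psi=0$ and $\Delta\psi\le0$, we have $\psi\ge n-3+2/n$.
\end{lemma}

\begin{proof}
Take $r=1$. Then $\nabla S=-2SX$. The inequality $|\nabla A|^2\ge(1+\frac2n)|\nabla|A||^2$ of \cite{SSY} gives $|\nabla A|^2\ge(1+\frac2n)S|X|^2$. By \eqref{lappsi},
\[
0\ge S\Big(n-\big(3-\tfrac2n\big)|X|^2-S\Big),
\]
and the claim follows from $|X|\le1$.
\end{proof}

To go further, we measure how far $\nabla A$ is from the form forced by homogeneity. At a point with $r=1$, define the symmetric trace-free tensors
\[
P_{ijk}=A_{ij}X_k+A_{jk}X_i+A_{ki}X_j-\tfrac{2}{n+2}\big(\delta_{ij}Y_k+\delta_{jk}Y_i+\delta_{ki}Y_j\big)
\]
and $R=\nabla A+P$. Let also
\[
Z=\nabla Y=\nabla_XA+A+uA^2 .
\]

\begin{lemma}\label{ident}
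At a point where $r=1$,
\begin{align}
\tfrac12\L\psi&=S(m-S)+Su^2+|R|^2-\tfrac{6n}{n+2}|Y|^2,\label{I1}\\
\tfrac12\L|Y|^2&=|Z|^2+2Z(X,Y)+u\langle\nabla S,Y\rangle-S|Y|^2-|AY|^2,\label{I2}\\
\tfrac12\L w^2&=|Y+uX|^2-(S+m+u^2)u^2.\label{I3}
\end{align}
\end{lemma}

\begin{proof}
For a symmetric trace-free tensor $U$ we have $\langle U,P\rangle=3\sum U_{ijk}A_{ij}X_k$. Moreover,
\begin{equation}\label{PA}
\sum_{i,j}P_{ijk}A_{ij}=SX_k+\tfrac{2n}{n+2}(AY)_k .
\end{equation}
Hence $|P|^2=3S|X|^2+\frac{6n}{n+2}|Y|^2$ and $2\langle\nabla A,P\rangle=3\langle X,\nabla S\rangle$. Adding $\langle X,\nabla\psi\rangle=2S|X|^2+\langle X,\nabla S\rangle$ to \eqref{lappsi}, we get
\[
\tfrac12\L\psi=S(n+2|X|^2-S)+|R|^2-|P|^2,
\]
which is \eqref{I1}.

Identity \eqref{I2} is Bochner's formula for $u$, to which we add $\langle X,\nabla|Y|^2\rangle=2Z(X,Y)$. Finally, $\nabla w=-Y-uX$ and $\L w=r\Delta u-u\Delta r=-(S+m+u^2)u$, which gives \eqref{I3}.
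\end{proof}

The next lemma is the Simons-type inequality announced in the Introduction.

\begin{lemma}\label{key}
Let $n>900$ and
\[
F=\psi-\frac{30}{m}|Y|^2-21w^2 .
\]
At every point where $r>0$ and $\psi\le m$,
\[
\tfrac12\L F\ge(m-\psi)(F-w^2).
\]
\end{lemma}

\begin{proof}
Take $r=1$, and write $\rho=|R|$, $y=|Y|$, $v=\sqrt m\,|u|$ and $t=\langle X,Y\rangle$. Note that $y^2\le S\le m$.

We first estimate the right-hand side of \eqref{I2}. Put $X\odot Y=X\otimes Y+Y\otimes X$. Since
\[
P(X,\cdot,\cdot)=|X|^2A+\tfrac{n}{n+2}X\odot Y-\tfrac{2t}{n+2}I,
\]
we have
\[
Z+\tfrac12X\odot Y=R(X,\cdot,\cdot)+u^2A+uA^2+E,\qquad E=\tfrac{2t}{n+2}I-\tfrac{n-2}{2(n+2)}X\odot Y .
\]
Here
\[
|E|^2=\frac{\frac12(n-2)^2(|X|^2y^2+t^2)+8t^2}{(n+2)^2}\le y^2,
\]
and $|u^2A+uA^2|\le(1+\sqrt m)v$. Therefore
\[
|Z|^2+2Z(X,Y)\le\big|Z+\tfrac12X\odot Y\big|^2\le\big(\rho+y+v+\sqrt m\,v\big)^2 .
\]
Next, by \eqref{PA},
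\[
u\langle\nabla S,Y\rangle=2u\sum R_{ijk}A_{ij}Y_k-2uSt-\tfrac{4n}{n+2}uA(Y,Y).
\]
The first two terms add up to at most $2\sqrt m\,v(\rho+y)$. The third is at most $4y|AY|\le|AY|^2+4y^2$. We conclude that
\[
\tfrac12\L|Y|^2\le\big(\rho+y+v+\sqrt m\,v\big)^2+2\sqrt m\,v(\rho+y)+4y^2-Sy^2 .
\]

We now combine this with \eqref{I1} and \eqref{I3}. The terms that contain $S$ are
\[
S(m-S)+S\Big(22u^2+\frac{30}{m}y^2\Big)=(m-S)(F-u^2)+22v^2+30y^2 .
\]
Setting $s=1/\sqrt m$, we obtain $\frac12\L F\ge(m-S)(F-u^2)+Q$, where
\begin{align*}
Q={}&\rho^2+24y^2+43v^2-21(y+sv)^2\\
&-30\Big[\big(v+s(\rho+y+v)\big)^2+2sv(\rho+y)+4s^2y^2\Big].
\end{align*}
This expression is nonincreasing in $s$, and $s\le1/30$. Expanding it at $s=1/30$ and using $(\rho+y)^2\le2\rho^2+2y^2$, we find
\[
Q\ge0.9\,\rho^2+2.8\,y^2+10.9\,v^2-4.1\,\rho v-5.5\,yv .
\]
Since $4.1\,\rho v\le0.8\,\rho^2+5.3\,v^2$ and $5.5\,yv\le2y^2+3.8\,v^2$, it follows that $Q\ge0$.
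\end{proof}

We also need a topological fact. The Hessian of $|x|^2$ is used in a similar way in \cite{MPR,AN,BV}.

\begin{lemma}\label{oneend}
If $\Sigma$ is properly immersed and $|A|^2\langle x,N\rangle^2<n(n-1)$ everywhere, then $\Sigma$ has only one end.
\end{lemma}

\begin{proof}
The Hessian of $r^2/2$ is $I+uA$. If it had $n-1$ nonpositive eigenvalues, then $uA$ would have $n-1$ eigenvalues at most $-1$ and one at least $n-1$. This would give $u^2S\ge n(n-1)$. So the Hessian has at least two positive eigenvalues everywhere.

A small perturbation of $r^2$ in the strong $C^2$ topology is then a proper Morse function, bounded below, whose indices are at most $n-2$. Hence $H_{n-1}(\Sigma;\mathbb Z_2)=0$. On the other hand, a compact hypersurface separating two ends would have odd intersection number with a proper curve joining them, and so it would represent a nonzero class.
\end{proof}

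\section{Proofs of the main results}\label{proofs}

\subsection{Proof of the first part of Theorem \ref{main}}

Suppose that $c=\sup\psi$ satisfies $0<c<c_n$. Let $\phi$ be either $\psi$ or $F$, and choose points $x_j$ with $|x_j|>0$ and $\phi(x_j)\to\sup\phi$. Dilate so that $|x_j|=1$. The intrinsic ball of radius $1/2$ about $x_j$ is relatively compact, and on it $|A|\le2\sqrt c$. So $\Sigma$ contains a minimal graph of uniform size around $x_j$, with uniform estimates on all derivatives. A subsequence converges smoothly to a minimal graph on which $\psi\le c$, and on which $\phi$ attains the maximum value $\sup_\Sigma\phi$ at an interior point.

Taking $\phi=\psi$, Lemma \ref{easy} gives $c\ge n-3+2/n$. This is a contradiction if $n\le900$.

Let $n>900$. Since $|Y|^2\le\psi$ and $w^2\le1$,
\[
\sup F\ge\tfrac{29}{30}\,(n-3)-21>1 .
\]
Taking $\phi=F$, Lemma \ref{key} gives, at the maximum point,
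\[
0\ge\tfrac12\L F\ge(m-c)(\sup F-1)>0 .
\]
This is again a contradiction. Hence $A\equiv0$. \qed

\subsection{Proof of Theorem \ref{free}}

Along $\partial\Sigma$ we have $u=0$, the vector $X$ is the outward unit conormal, and $\nabla X=I$. Since $Y=-\nabla u$ is normal to $\partial\Sigma$, we can write $Y=\lambda X$. Differentiating along the boundary, we see that $Z=\lambda I$ as a bilinear form on $T\partial\Sigma$. Since $\operatorname{tr}Z=Su=0$, we get $Z(X,X)=-m\lambda$. Using $\nabla_XA=Z-A$, we find on $\partial\Sigma$ that
\[
\partial_X\psi=2\langle Z,A\rangle=-2n\lambda^2,\qquad \partial_X|Y|^2=-2m\lambda^2,\qquad \partial_Xw^2=0 .
\]
Thus $\partial_X\psi\le0$ and, for $n>900$, also $\partial_XF=-2(n-30)\lambda^2\le0$.

Consequently, if $\psi$ or $F$ has a maximum on the boundary, its gradient vanishes and its Hessian is nonpositive there, just as at an interior maximum. Since $\Sigma$ is compact and $F\le\psi\to0$ as $r\to0$, positive suprema of these functions are attained. The previous proof now gives $A\equiv0$, and a flat free boundary hypersurface is equatorial. \qed

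\subsection{Proof of Theorem \ref{remov}}

Let $\ell=\limsup_{r\to0}r^2|A|^2$. Choose points $x_j$ realizing this limit, and rescale the ambient metric so that $r(x_j)=1$. The mean curvatures tend to zero, and the second fundamental forms are locally bounded away from $o$. A subsequence of the pointed immersions therefore converges to a minimal immersion into $\R^{n+1}\setminus\{0\}$ that is complete away from the origin and has $\max\psi=\ell$. By Theorem \ref{main}, $\ell=0$.

It follows that $f=r^2/2$ satisfies $\nabla^2f=(1+o(1))I$ on $\Sigma$ as $r\to0$. Fix $\varepsilon$ such that $\nabla^2f\ge\frac12I$ where $r<\varepsilon$. Let $\Sigma'$ be a component of this set that accumulates at $o$.

The flow of $-\nabla f$ on $\Sigma'$ exists for all positive times, because $|\nabla f|\le r$. In time $t$ it reduces both $|\nabla f|$ and the lengths of curves at least by the factor $e^{-t/2}$. So every flow line has finite length, and any two flow lines approach each other. If one of them converged to a point $x_0\in\Sigma'$, all of them would, and then $r\ge r(x_0)>0$ on $\Sigma'$. Hence all flow lines tend to $o$.

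Given $\delta\in(0,1)$, we have $\nabla^2f\ge(1-\delta)I$ for small $r$. Integrating along the flow line issuing from such a point,
\[
f=\int_0^\infty|\nabla f|^2\,dt\le\frac{|\nabla f|^2}{2(1-\delta)} .
\]
Thus $|\nabla r|^2\ge\frac12$ on $\Sigma'$, and $|\nabla r|\to1$ as $r\to0$. In particular, $\Sigma'$ is the product of an interval and a level set of $r$, and the level sets are connected and complete.

After rescaling, these level sets lie in almost round unit spheres, and their second fundamental forms tend to zero. By the Gauss equation and Myers' theorem they are compact, and they subconverge to coverings of great spheres. The coverings are trivial because $n\ge3$. So $\Sigma'$ is a punctured ball, embedded near $o$, with density one at $o$. By the usual cutoff argument it has bounded generalized mean curvature across $o$. Allard's theorem \cite{Allard} and elliptic regularity complete the proof. \qed

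\subsection{Proof of Theorem \ref{class} and of the second part of Theorem \ref{main}}

Let $\Sigma$ be a complete immersed minimal hypersurface with Euclidean volume growth that satisfies \eqref{gap}. Intrinsic unit balls have volume bounded from below, so $\Sigma$ is proper. By Lemma \ref{oneend}, it has one end.

The monotonicity formula gives $\int_{\{r>1\}}w^2r^{-n}<\infty$, and \eqref{gap} gives $|\nabla w|\le C/r$. Hence $w\to0$ at infinity, and $r$ has no critical points outside a compact set. For large $R$, the slices
\[
M_R=R^{-1}(\Sigma\cap\partial B_R)
\]
are therefore closed connected hypersurfaces of $\S^n$, with bounded area and bounded curvature. Along a sequence $R_j\to\infty$ they converge smoothly to a closed connected immersed hypersurface $M$. The cone over $M$ is a tangent cone of $\Sigma$ at infinity, so $M$ is minimal and $|A_M|^2\le\sup\psi\le n-1$.

If $M$ is totally geodesic, it covers a great sphere once, because $n\ge3$. Then $\Sigma$ has density one at infinity, and it is a hyperplane by monotonicity. By the theorem of Simons, this is always the case when $\sup\psi<n-1$. This finishes the proof of Theorem \ref{main}.

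Suppose now that $\Sigma$ is embedded and $M$ is not totally geodesic. By \cite{L,CdCK}, after a rotation $M$ covers the link of some $C_{p,q}$. The link is two-sided and $M_{R_j}$ is embedded, so the sheets of $M_{R_j}$ over the link are globally ordered. Since $M_{R_j}$ is connected, there is only one sheet.

We now use the theorem of Mazet \cite{Mazet}: \emph{a properly embedded minimal hypersurface of $\R^{n+1}$ that has $C_{p,q}$, with multiplicity one, as a tangent cone at infinity is the image of $\Sigma_{p,q}$ or $\Sigma_{q,p}$ under a similarity.} So, up to a dilation and an orthogonal transformation, $\Sigma=\Sigma_{p,q}+a$ for some $p,q\ge1$ and some $a\in\R^{n+1}$. Theorem \ref{class} then follows from Proposition \ref{ode} below. \qed

\section{The curvature of the invariant hypersurfaces}\label{examples}

In this section we decide which of the hypersurfaces $\Sigma_{p,q}$, and which of their translates, satisfy the pinching condition.

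\begin{proposition}\label{ode}
Let $p,q\ge1$ and $p+q=m=n-1$. Then $\Sigma_{p,q}+a$ satisfies \eqref{gap} if and only if
\[
a=0,\qquad n\ge7,\qquad p\le q,\qquad (p,q)\ne(3,3).
\]
In this case the inequality is strict at each point, and $\psi\to n-1$ at infinity.
\end{proposition}

We recall from \cite{ABPRS,Mazet} that $\Sigma_{p,q}=\{|x_1|=f(|x_2|)\}$, where $f=f(t)$, $t\ge0$, solves
\[
f''=(1+f'^2)\Big(\frac pf-\frac{qf'}{t}\Big),\qquad f(0)=1,\quad f'(0)=0,
\]
and that $f/t$ and $f'$ tend to $\sqrt{p/q}$ as $t\to\infty$. Put
\[
\xi=\frac{pt^2}{qf^2},\qquad \eta=\frac{qff'}{pt},\qquad \alpha=1-\xi,\qquad \beta=1-\eta,
\]
and $D=q(1+f'^2)=q+p\xi\eta^2$. With a dot denoting $t\,d/dt$, the equation becomes
\begin{equation}\label{sys}
\dot\alpha=-2\xi(\alpha+\xi\beta),\qquad \dot\beta=-D\beta+\eta(\alpha+\xi\beta).
\end{equation}
The orbit $(\alpha,\beta)$ starts at $(1,\frac1{q+1})$ and tends to the equilibrium $(0,0)$. The linearization there has characteristic polynomial
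\begin{equation}\label{char}
\lambda^2+n\lambda+2(n-1).
\end{equation}

Multiplied by $f\sqrt{1+f'^2}$, the principal curvatures are $1$, $-p\eta/q$ and $-p\beta$, with multiplicities $p$, $q$ and $1$. Since $r^2/f^2=1+q\xi/p$, we get
\[
D\psi=(p+q\xi)(q+p\eta^2+pq\beta^2).
\]
Equivalently,
\begin{equation}\label{defect}
D(\psi-m)=pq(p+q\xi)\beta^2-\alpha(q^2-p^2\eta^2).
\end{equation}

\begin{lemma}\label{barrier}
Let $m\ge6$ and $p\le q$. Let $k=2/(m-2)$, or else let $p=q\ge4$ and $k=1/q$. Then $0<\beta<k\alpha$ along the whole orbit.
\end{lemma}

\begin{proof}
The inequalities hold for small $t$, since $k>1/(q+1)$. The orbit does not reach $(0,0)$ in finite time, and $\dot\beta=\alpha>0$ where $\beta=0<\alpha$. It remains to consider the segment $\beta=k\alpha$, $0<\xi<1$. There $\eta=1-k+k\xi$, and \eqref{sys} gives
\[
\dot\beta-k\dot\alpha=-\alpha G,\qquad G=kD-(1-k+3k\xi)(1+k\xi).
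\]
We must show that $G>0$. We use $D\ge\frac m2(1+\xi\eta^2)$ and $\eta^2\ge1-2k(1-\xi)$.

If $k=2/(m-2)$, then $km/2=1+k$ and $k\le\frac12$, so
\[
G\ge2k+(1-5k-k^2)\xi+(2k-k^2)\xi^2 .
\]
The right-hand side is concave in $k$. It equals $\xi$ at $k=0$ and $(1-\xi)(1-\frac34\xi)$ at $k=\frac12$, hence it is positive.

If $p=q\ge4$ and $k=1/q$, then $km/2=1$ and $k\le\frac14$, so
\[
G\ge k(1-\xi)^2+(1-4k+k^2)\xi+k(1-3k)\xi^2>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{ode}]
\emph{Translations.} Both roots of \eqref{char} have real part less than $-1$. Hence $\alpha$ and $\beta$ are $o(1/t)$, and $\psi=m+o(1/r)$ on $\Sigma_{p,q}$ by \eqref{defect}. If $a\ne0$, choose a point $\omega$ of the link with $\langle\omega,a\rangle>0$, and a divergent sequence $x\in\Sigma_{p,q}$ with $x/r\to\omega$. Along it,
\[
|A|^2|x+a|^2=m+\frac{2m\langle\omega,a\rangle+o(1)}{r},
\]
which is eventually larger than $m$. So we may assume that $a=0$.

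\emph{The case $n\le6$.} The roots of \eqref{char} are not real, so the orbit spirals around $(0,0)$. It meets the line $\alpha=0$ at points with $\beta\neq0$, and there $\psi>m$ by \eqref{defect}.

\emph{The case $p>q$.} At $t=0$ we have $\psi-m=p^2/(q+1)-q>0$.

\emph{The case $p=q=3$.} By Lemma \ref{barrier}, $h=\beta/\alpha$ lies in $(0,\frac12)$. By \eqref{sys},
\[
\dot h=-Dh+(\eta+2h\xi)(1+h\xi)=(1-h)(1-2h)+o(1),
\]
so $h\to\frac12$. Now \eqref{defect} reads
\[
D(\psi-6)=9\alpha\beta\big[3(1+\xi)h-2+\beta\big],
\]
and the bracket tends to $1$. Thus $\psi>6$ near infinity.

\emph{The remaining cases.} Here $m\ge6$ and $p\le q$. Using $\beta^2\le k\alpha\beta$ in \eqref{defect}, we get
\[
\frac{D(\psi-m)}{\alpha}\le p\beta J-(q^2-p^2),\qquad J=qk(p+q\xi)-2p+p\beta .
\]
If $p=q\ge4$, take $k=1/q$. Then $J=q(\beta-\alpha)<0$, and so $\psi<m$.

If $d=q-p\ge1$, take $k=2/(m-2)$. Then $J\le b-k\alpha(q^2-p)$, where
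\[
b=qkm-2p=2d+\frac{4q}{m-2}\le2d+5\le7d .
\]
In this case $q\ge4$, so $q^2-p\ge\frac34q^2$. Also $pd\le\frac14q^2$. Since $0<\beta\le k\alpha$, we conclude that
\[
p\beta J\le\frac{pb^2}{4(q^2-p)}\le\frac{49}{12}\,d<md=q^2-p^2 .
\]
Again $\psi<m$, and the proof is complete.
\end{proof}

\section{The gap under finite total curvature}\label{ftc}

Under finite total curvature the cones $C_{p,q}$ cannot occur at infinity, and the threshold is set by the catenoid. Here it suffices to control the support function.

\begin{theorem}
Let $\Sigma$ be a complete minimal hypersurface immersed in $\R^{n+1}$, with $\int_\Sigma|A|^n<\infty$ and
\[
|A|^2\langle x,N\rangle^2<n(n-1)
\]
everywhere. Then $\Sigma$ is a hyperplane. The constant is optimal, even if $\langle x,N\rangle^2$ is replaced by $|x|^2$.
\end{theorem}

\begin{proof}
By Anderson's theorem \cite{Anderson}, a complete minimal submanifold of dimension $n\ge3$ with finite total curvature is proper, and it is flat if it has only one end. So the first statement follows from Lemma \ref{oneend}.

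Consider now the catenoid centered at the origin with neck radius $1$. Let $\varrho\ge1$ be the distance to its axis and $z$ the height. Then $|A|^2=n(n-1)\varrho^{-2n}$, and
\[
|dz/d\varrho|=(\varrho^{2n-2}-1)^{-1/2}\le\varrho(\varrho^2-1)^{-1/2}.
\]
Hence $|x|^2\le2\varrho^2-1\le\varrho^{2n}$, and so $|A|^2|x|^2\le n(n-1)$.
\end{proof}

\section{Further questions}

The main question left open is whether Theorems \ref{main} and \ref{remov} hold with the constant $n-1$ in all dimensions $n\ge3$. One would also like to classify the hypersurfaces satisfying \eqref{gap} with no growth assumption. The cones $C_{1,n-2}$ deserve attention here, since their links have infinite coverings.

For $3\le n\le6$, Theorem \ref{class} shows that no complete embedded example with Euclidean volume growth sits at the threshold $n-1$. We have not determined the best constant for this class. It is natural to ask whether it is attained by some $\Sigma_{p,q}$.

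Finally, Theorem \ref{free} involves $|x|$, whereas the two-dimensional theorems of \cite{AN,BCP} involve only $\langle x,N\rangle$. It would be interesting to find the optimal free boundary statement with the support function in higher dimensions.

\begin{thebibliography}{99}

\bibitem{ABPRS} H. Alencar, A. Barros, O. Palmas, J. G. Reyes and W. Santos, \emph{$O(m)\times O(n)$-invariant minimal hypersurfaces in $\R^{m+n}$}, Ann. Global Anal. Geom. \textbf{27} (2005).

\bibitem{AdC} H. Alencar and M. do Carmo, \emph{Hypersurfaces with constant mean curvature in spheres}, Proc. Amer. Math. Soc. \textbf{120} (1994).

\bibitem{Allard} W. K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. \textbf{95} (1972).

\bibitem{AN} L. Ambrozio and I. Nunes, \emph{A gap theorem for free boundary minimal surfaces in the three-ball}, Comm. Anal. Geom. \textbf{29} (2021).

\bibitem{Anderson} M. T. Anderson, \emph{The compactification of a minimal submanifold in Euclidean space by the Gauss map}, IH\'ES preprint (1984).

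\bibitem{BCP} E. Barbosa, M. P. Cavalcante and E. Pereira, \emph{Gap phenomena for constant mean curvature surfaces}, arXiv:1908.09952.

\bibitem{BV} E. Barbosa and C. Viana, \emph{A remark on a curvature gap for minimal surfaces in the ball}, arXiv:1808.04341.

\bibitem{CdCK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in Functional Analysis and Related Fields, Springer, 1970.

\bibitem{HS} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. \textbf{362} (1985).

\bibitem{HLW} H. Hong, H. Li and G. Wang, \emph{The stable Bernstein theorem in $\R^7$}, arXiv:2609.15720.

\bibitem{KS} A. Kasue and K. Sugahara, \emph{Gap theorems for certain submanifolds of Euclidean spaces and hyperbolic space forms}, Osaka J. Math. \textbf{24} (1987).

\bibitem{L} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. \textbf{89} (1969).

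\bibitem{Mazet} L. Mazet, \emph{Minimal hypersurfaces asymptotic to Simons cones}, J. Inst. Math. Jussieu \textbf{16} (2017).

\bibitem{MPR} W. H. Meeks III, J. P\'erez and A. Ros, \emph{Local removable singularity theorems for minimal laminations}, J. Differential Geom. \textbf{103} (2016).

\bibitem{SSY} R. Schoen, L. Simon and S.-T. Yau, \emph{Curvature estimates for minimal hypersurfaces}, Acta Math. \textbf{134} (1975).

\bibitem{SS} L. Simon and B. Solomon, \emph{Minimal hypersurfaces asymptotic to quadratic cones in $\R^{n+1}$}, Invent. Math. \textbf{86} (1986).

\bibitem{Simons} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. \textbf{88} (1968).

\end{thebibliography}

\end{document}
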